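\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\one}{\mathbf 1}
\newcommand{\Bone}{\mathfrak B_1}
\DeclareMathOperator{\supp}{supp}

\title[Frequently recurrent backward shifts: a short proof]{A short proof of the zero-one law for frequently recurrent backward shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cardeccia and Muro proved that if a backward shift on a Fr\'echet sequence space with unconditional basis has one nonzero frequently recurrent vector, then it has a dense subspace of them. They also characterized these shifts in two ways. We give a short, self-contained proof of their theorem, for unilateral and bilateral shifts at once. We replace the large coordinates of the given vector by independent random scalars and the remaining ones by zero. By the law of large numbers, the resulting vector is almost surely frequently recurrent and cyclic. We also correct the statement of one of the two characterizations.
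\end{abstract}

\maketitle

\section*{Introduction}

An operator on a Fr\'echet space is hypercyclic when some orbit is dense. It is frequently hypercyclic \cite{BG} when some orbit enters each nonempty open set along a set of times of positive lower density. Weighted shifts are the usual testing ground for these notions, and the frequently hypercyclic ones are described in \cite{BR,BGE}.

Recurrence, whose linear theory goes back to \cite{CMP}, only asks an orbit to come back near its starting point. A vector is frequently recurrent when its returns to each of its neighbourhoods have positive lower density, and an operator is frequently recurrent when such vectors are dense \cite{BGLP}. For shifts, one good orbit tends to force many others. Chan and Seceleanu \cite{CS} showed that a weighted shift on $\ell_p$ is hypercyclic as soon as one orbit has a nonzero limit point, and \cite{BCGM} extends this zero-one law to Fr\'echet sequence spaces.

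The corresponding law for frequent recurrence is due to Cardeccia and Muro. The purpose of this note is to give a simpler proof of their main theorem \cite[Theorem 0.1]{CM}, which we now state. Frequent hypercyclicity for a subset is recalled in Section \ref{s:prelim}. The recurrent arithmetic thickening $RAT((A_p)_p)$ and its associated sequence $0=N_0<N_1<\cdots$ are recalled in Section \ref{s:rat}.

\begin{theorem}[Cardeccia, Muro]\label{main}
Let $X$ be a Fr\'echet sequence space over $\N_0$ (resp.\ over $\Z$) in which $(e_n)_n$ is an unconditional basis and the backward shift $B$ is continuous. Then the following assertions are equivalent.
\begin{enumerate}
\item[(1)] Some nonzero vector is frequently recurrent for $B$.
\item[(2)] $B$ is frequently recurrent.
\item[(3)] $X$ has a dense subspace all of whose nonzero vectors are frequently recurrent and cyclic for $B$.
\item[(4)] There exist sets $A_p$ $(p\ge0)$ of positive lower density and positive numbers $\varepsilon_p\to0$ such that
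\begin{enumerate}
\item[i)] $\sum_{n\in A_p}e_{n+p}$ converges for each $p\ge0$;
\item[ii)] $\|r_{q,m}\|_q<\varepsilon_q$ for all $q\ge0$ and $m\in A_q$, where
\[
r_{q,m}=\sum_{\substack{N\in RAT((A_p)_p)\setminus\{m+N_1,\dots,m+N_q\}\\ N>m\ (\text{resp. }N\ne m)}}e_{N-m}.
\]
\end{enumerate}
\item[(4$'$)] The same as {\rm(4)}, with $r_{q,m}$ replaced by
\[
t_m=\sum_{p=0}^\infty\ \sum_{\substack{n\in A_p\\ n>m\ (\text{resp. }n\ne m)}}\ \sum_{j=0}^p e_{n-m+N_j}.
\]
\item[(5)] For some $A\subseteq\N_0$ of positive lower density, some $x\in X$ with $\supp x\subseteq A$ is frequently hypercyclic for
\[
\Bone(A)=\{z\in X:\ \supp z\subseteq A\text{ and }|z_n|<1\text{ for all }n\}.
\]
\end{enumerate}
\end{theorem}

The statement differs from the printed one in a single point. In \cite{CM} the indices $m+N_1,\dots,m+N_q$ are not excluded from the sum in (4), and in that form the condition can never hold (Remark \ref{r:correction}). Excluding them is the direct repair. The sum that is really estimated in \cite{CM} is $t_m$, see \cite[Theorem 2.13 and Remark 3.3]{CM}. We therefore prove the theorem with both versions.

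The proof in \cite{CM} builds a frequently recurrent vector near each basis vector by pasting together copies of its own initial segments. The thickening keeps track of this self-similar process. Conditions (4), (5) and (3) are then derived in turn, each from the previous ones, and the bilateral case is treated separately.

We avoid the self-similar process by going from (1) straight to (5). Let $x$ be frequently recurrent with $|x_0|>1$, and put
\[
A=\{n\ge0:|x_n|>1\},\qquad y=\sum_{n\in A}\xi_ne_n,\qquad |\xi_n|<1 .
\]
Whatever the scalars $\xi_n$ are, $y$ is dominated by $x$. So $y$ belongs to $X$, and $B^my$ has a small tail whenever $B^mx$ is close to $x$. Only finitely many coordinates of $B^my$ are left to control. If the $\xi_n$ are chosen at random, these coordinates show any prescribed pattern supported in $A$ for a positive proportion of the return times $m$. Thus $y$ is frequently hypercyclic for $\Bone(A)$. Since $y$ itself lies in $\Bone(A)$, it is frequently recurrent.

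Random series are a known source of frequently hypercyclic vectors, see \cite{Agn,MM}. Here the series is restricted to $A$, and its law need not be $B$-invariant. Coordinatewise domination is also the basic estimate in \cite{CM}. Other borrowed ideas are credited where they are used. Apart from elementary functional analysis, the only result we quote without proof is the strong law of large numbers.

Section \ref{s:prelim} fixes the notation and proves a lemma on random sequences. Section \ref{s:law} proves that (1), (2), (3) and (5) are equivalent, without using the thickening. Section \ref{s:rat} adds (4) and (4$'$), and Section \ref{s:final} contains some closing comments.

\section{Preliminaries and notation}\label{s:prelim}

We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. The index set $I$ is $\N_0$ or $\Z$, and $\K$ is $\mathbb R$ or $\mathbb C$. The space $X\subseteq\K^I$ is a Fr\'echet space with continuous coordinate functionals, whose topology is given by seminorms $\|\cdot\|_0\le\|\cdot\|_1\le\cdots$. The shift acts by $[Bx]_n=x_{n+1}$. Inequalities between sequences are meant coordinatewise, and $\one_S$ is the indicator sequence of $S$. A series of basis vectors is identified with its sequence of coefficients, so it converges exactly when that sequence lies in $X$.

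As in \cite{CM}, unconditionality of the basis means that $ax=(a_nx_n)_n\in X$ for all $a\in\ell_\infty$ and $x\in X$. It provides constants $C_p$ and indices $m_p$ with $\|ax\|_p\le C_p\|a\|_\infty\|x\|_{m_p}$. Hence the increasing seminorms $\rho_p(x)=\sup_{\|a\|_\infty\le1}\|ax\|_p$ satisfy
\begin{equation}\label{equiv}
\|x\|_p\le\rho_p(x)\le C_p\|x\|_{m_p}.
\end{equation}
In particular, the decreasing sets $\{x:\rho_k(x)<2^{-k}\}$ form a base of neighbourhoods of $0$. The advantage of the $\rho_p$ is that they are monotone:
\begin{equation}\label{mono}
v\in X,\ |u|\le|v|\quad\Longrightarrow\quad u\in X\ \text{ and }\ \rho_p(u)\le\rho_p(v)\ \text{ for all }p.
\end{equation}
The tail operators $T_Lx=\sum_{n\in I,\,|n|>L}x_ne_n$ are continuous, and $T_Lx\to0$ as $L\to\infty$ for each $x\in X$.

The lower density of $E\subseteq\N_0$ is $\underline{dens}(E)=\liminf_n\#(E\cap[0,n])/(n+1)$. Let $N(x,U)=\{m\in\N:B^mx\in U\}$ and
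\[
\Lambda(x)=\{z\in X:\ \underline{dens}(N(x,U))>0\text{ for every neighbourhood $U$ of }z\}.
\]
The set $\Lambda(x)$ is closed. The vector $x$ is frequently recurrent when $x\in\Lambda(x)$, and \emph{frequently hypercyclic for $Y\subseteq X$} \cite{Gro} when $Y\subseteq\Lambda(x)$. It is cyclic when its orbit has dense linear span. If a continuous map $\Phi:X\to X$, linear or not, commutes with $B$, then $N(\Phi(x),U)=N(x,\Phi^{-1}(U))$, and so
\begin{equation}\label{factor}
\Phi(\Lambda(x))\subseteq\Lambda(\Phi(x)).
\end{equation}

\subsection{A lemma on random sequences}

By a \emph{random sequence in} a countable set $Q$ we mean a sequence $(\xi_n)_{n\ge0}$ of independent, identically distributed $Q$-valued random variables that take each value in $Q$ with positive probability.

\begin{lemma}\label{l:random}
Let $(\xi_n)_n$ be a random sequence in $Q$, let $E\subseteq\N_0$ have positive lower density, and let $w_{-L},\dots,w_L\in Q$. Almost surely, there is $G\subseteq E$ of positive lower density such that the intervals $[m-L,m+L]$, $m\in G$, are pairwise disjoint subsets of $\N$ and
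\[
\xi_{m+j}=w_j\qquad(m\in G,\ |j|\le L).
\]
\end{lemma}

\begin{proof}
Let $E'$ consist of every $(2L+1)$-th element of $E\cap(L,\infty)$. The intervals $[m-L,m+L]$, $m\in E'$, are disjoint subsets of $\N$. So the events ``$\xi_{m+j}=w_j$ for all $|j|\le L$'', $m\in E'$, are independent, and they have the same probability $c>0$. Let $G$ be the set of $m\in E'$ for which the event occurs. By the strong law of large numbers, $\#(G\cap[0,n])/\#(E'\cap[0,n])\to c$ almost surely. Then $\underline{dens}(G)=c\,\underline{dens}(E)/(2L+1)>0$.
\end{proof}

The separation lemma of Martin, Menet and Puig \cite{MMP} follows at once. We will need it only for (4) and (4$'$).

\begin{corollary}\label{c:sep}
Given sets $E_k\subseteq \N_0$ of positive lower density and $L_k\in\N_0$ $(k\ge0)$, there are $G_k\subseteq E_k$ of positive lower density such that the intervals $[m-L_k,m+L_k]$, indexed by $k\ge0$ and $m\in G_k$, are pairwise disjoint subsets of $\N$.
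\end{corollary}

\begin{proof}
Take one random sequence in $Q=\N_0$ and, for each $k$, apply Lemma \ref{l:random} to $E_k$, $L_k$ and the constant word $w_j=k$. Intervals belonging to different $k$ are disjoint because $\xi$ takes different values on them.
\end{proof}

\section{Frequently recurrent backward shifts: the zero-one law}\label{s:law}

The implications $(3)\Rightarrow(2)\Rightarrow(1)$ are trivial. In this section we prove $(1)\Rightarrow(5)\Rightarrow(3)$.

\subsection{Admissible sets}

All that we use of a frequently recurrent vector is the following property of the set where it is large. Part (a) is a familiar feature of sets of return times; compare its syndetic version in \cite[Section 2.1]{LRY}.

\begin{definition}\label{d:adm}
A nonempty set $A\subseteq\N_0$ is \emph{admissible} if $\one_A\in X$ and, for each $k\ge0$, there are an integer $L_k\ge k$ and a set $E_k$ of positive lower density such that every $m\in E_k$ satisfies
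\[
\text{(a)}\quad m+(A\cap[0,k])\subseteq A,\qquad\qquad
\text{(b)}\quad \rho_k(T_{L_k}B^m\one_A)<2^{-k}.
\]
\end{definition}

An admissible set has positive lower density, since it contains $E_k+k$ for any $k\in A$.

\begin{proposition}\label{p:adm}
If $B$ has a nonzero frequently recurrent vector, then there is an admissible set containing $0$.
\end{proposition}

\begin{proof}
Let $x$ be such a vector, with $x_j\ne0$. By recurrence, $x_{j+m}\neq0$ for infinitely many $m\in\N$, so $x_n\ne0$ for some $n\ge0$. By \eqref{factor} we may replace $x$ by a multiple of $B^nx$ and assume that $|x_0|>1$. Let
\[
A=\{n\ge0:|x_n|>1\}.
\]
Then $0\in A$ and $\one_A\le|x|$, so $\one_A\in X$. Given $k$, choose $L_k\ge k$ with $\rho_k(T_{L_k}x)<2^{-k}$. The set
\[
U_k=\{u\in X:\ |u_n|>1\text{ for all }n\in A\cap[0,k],\ \ \rho_k(T_{L_k}u)<2^{-k}\}
\]
is open and contains $x$, so $E_k=N(x,U_k)$ has positive lower density. For $m\in E_k$, the first condition in $U_k$ gives (a). The second gives (b), because $T_{L_k}B^m\one_A\le|T_{L_k}B^mx|$.
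\end{proof}

\subsection{A random vector}

Together with Proposition \ref{p:adm}, the next result gives $(1)\Rightarrow(5)$.

\begin{proposition}\label{p:random}
Let $A$ be admissible. Let $Q$ be a countable dense subset of $\{t\in\K:|t|<1\}$ containing $0$, and let $(\xi_n)_n$ be a random sequence in $Q$. Then $y=\sum_{n\in A}\xi_ne_n$ belongs to $\Bone(A)$ and is almost surely frequently hypercyclic for $\Bone(A)$.
\end{proposition}

\begin{proof}
Since $|y|\le\one_A$, we have $y\in X$, and so $y\in\Bone(A)$. The finitely supported vectors of $\Bone(A)$ with coordinates in $Q$ form a countable dense subset $Z$ of $\Bone(A)$.

Fix $z\in Z$ and $k$ with $\supp z\subseteq[0,k]$. Apply Lemma \ref{l:random} to $E_k$, $L_k$ and the word $w_j=z_j$, where $z_j=0$ for $j<0$. Almost surely we obtain $G\subseteq E_k$ of positive lower density such that
\[
[B^my]_j=\one_A(m+j)\,\xi_{m+j}=\one_A(m+j)\,z_j=z_j\qquad(m\in G,\ j\in I,\ |j|\le L_k).
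\]
The last equality holds because $z_j\ne0$ implies $m+j\in A$, by (a). Hence $B^my-z=T_{L_k}B^my$, and \eqref{mono} and (b) give
\[
\rho_k(B^my-z)\le\rho_k(T_{L_k}B^m\one_A)<2^{-k}\qquad(m\in G).
\]
There are countably many pairs $(z,k)$, so almost surely this holds for all of them. Then $Z\subseteq\Lambda(y)$, and $\Bone(A)\subseteq\Lambda(y)$ because $\Lambda(y)$ is closed.
\end{proof}

\subsection{Dense lineability}

The truncation in the next proof comes from \cite[Theorem 2.17]{CM}. The rest adapts the classical construction of dense subspaces of hypercyclic vectors \cite{Bou}, using a finite-dimensional quotient as in \cite{Wen}.

\begin{proposition}\label{p:lin}
Condition {\rm(5)} implies condition {\rm(3)}.
\end{proposition}

\begin{proof}
Let $A$ and $x$ be as in (5), and set $\Phi(u)=(u_n/\max\{1,|u_n|\})_n$. The nearest-point projection of $\K$ onto its closed unit ball is $1$-Lipschitz, so $|\Phi(u)-\Phi(v)|\le|u-v|$. As $\Phi(0)=0$, \eqref{mono} shows that $\Phi$ maps $X$ continuously into itself. It commutes with $B$ and fixes each vector of $\Bone(A)$. By \eqref{factor}, $y=\Phi(x)$ satisfies $\Bone(A)\subseteq\Lambda(y)$. Since $ty\in\Bone(A)$ for $0<t<1$ and $\Lambda(y)$ is closed, $y$ is frequently recurrent. By \eqref{factor} again, so is $P(B)y$ for every polynomial $P$.

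We claim that $P(B)y$ is cyclic whenever $P\ne0$. This proves (3) for the subspace $\{P(B)y:P\in\K[t]\}$, which is dense by the case $P=1$.

Let $Y$ be the closed linear span of the orbit of $P(B)y$. Let $S$ be the operator induced by $B$ on $X/Y$, and let $v=y+Y$. Since $P(S)v=0$, the $S$-invariant space $H=\operatorname{span}\{S^nv:n\ge0\}$ is finite-dimensional; fix a norm on it. As $0\in\Lambda(y)$, we have $S^{n_i}v\to0$ for some $n_i\to\infty$. Then $S^{n_i}\to0$ pointwise on $H$, hence in operator norm. So some power of $S|_H$ has norm less than $1$, and therefore $S^nv\to0$.

It follows that every limit point of the orbit of $y$ lies in $Y$. In particular $\Bone(A)\subseteq Y$, so $e_n\in Y$ for all $n\in A$. Since $A$ is unbounded above and $Y$ is $B$-invariant, $Y$ contains every $e_n$. Thus $Y=X$.
\end{proof}

\section{The recurrent arithmetic thickening}\label{s:rat}

We recall the definition from \cite{CM}. Given infinite sets $A_p\subseteq\N_0$ $(p\ge0)$, put $N_0=0$ and
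\begin{gather*}
N_{k+1}=\min\{N>N_k:\ N\in A_p+N_j\text{ for some }0\le j\le p\le k\},\\
RAT((A_p)_p)=\{0\}\cup\bigcup_{0\le j\le p}(A_p+N_j).
\end{gather*}
Note that $N_p\ge p$, and that $N_p$ depends only on $A_0,\dots,A_{p-1}$. With $D=\{N_j:j\ge0\}$ we have, as observed in \cite[Remark 2.3]{CM},
\begin{equation}\label{closed}
n\in A_p,\quad n>N_p,\quad j\le p\quad\Longrightarrow\quad n+N_j\in D.
\end{equation}
Indeed, take $k$ with $N_k<n+N_j\le N_{k+1}$. Then $N_{k+1}>N_p$, so $k\ge p$. Thus $n+N_j$ competes in the minimum defining $N_{k+1}$, and so equals $N_{k+1}$.

\begin{remark}\label{r:correction}
Suppose that the indices $m+N_1,\dots,m+N_q$ were kept in the sum in (4), as they are in \cite[Theorem 0.1]{CM}. For $q\ge1$ and $m\in A_q$ we have $m+N_1\in RAT((A_p)_p)$, so the sum would have coordinate $1$ at $N_1$. By continuity there are $c$ and $p$ with $|u_{N_1}|\le c\|u\|_p$ for all $u\in X$. Then ii) would give $c\,\varepsilon_q>1$ for all large $q$, contradicting $\varepsilon_q\to0$. So that version of (4) never holds, whereas (1) holds, for instance, on $X=\K^I$.
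\end{remark}

\begin{proposition}\label{p:to4}
If there is an admissible set $A$ containing $0$, then {\rm(4)} and {\rm(4$'$)} hold.
\end{proposition}

\begin{proof}
Let $E_k$ and $L_k$ be as in Definition \ref{d:adm}. By Corollary \ref{c:sep} we may assume that the intervals $[m-L_k,m+L_k]$, $k\ge0$, $m\in E_k$, are pairwise disjoint subsets of $\N$. Put
\[
A_p=E_{N_p},\qquad\varepsilon_p=2^{-p}.
\]
This makes sense because $N_p$ depends only on the earlier sets.

We have $N_0\in A$. If $N_0,\dots,N_p\in A$, then (a) with $k=N_i$ gives $A_i+N_j\subseteq A$ for all $j\le i\le p$, and so $N_{p+1}\in A$. By induction, $RAT((A_p)_p)\subseteq A$. In particular $\one_{A_p+N_p}\in X$, and applying $B^{N_p-p}$ gives i).

For $n\in A_p$, the block $n+\{N_0,\dots,N_p\}$ lies in the interval attached to $n\in E_{N_p}$. Let $m\in A_q$ and $k=N_q$. Since the intervals are disjoint and miss $0$, the blocks are disjoint, and $RAT((A_p)_p)$ meets $[m-L_k,m+L_k]$ only in the block of $m$. Therefore
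\[
0\le t_m\le r_{q,m}\le T_{L_k}B^m\one_A .
\]
As $k\ge q$, it follows from \eqref{equiv}, \eqref{mono} and (b) that $\|t_m\|_q$ and $\|r_{q,m}\|_q$ are less than $2^{-k}\le\varepsilon_q$.
\end{proof}

\begin{proposition}\label{p:from4}
If {\rm(4)} or {\rm(4$'$)} holds, then there is an admissible set.
\end{proposition}

\begin{proof}
By Corollary \ref{c:sep}, there are $G_p\subseteq A_p$ of positive lower density such that the intervals $J_n=[n-N_p,n+N_p]$, $p\ge0$, $n\in G_p$, are pairwise disjoint subsets of $\N$. In particular $n>N_p$ for $n\in G_p$. By i) and \eqref{mono} we have $\one_{G_p+p}\in X$, and applying powers of $B$ gives $v_p=\sum_{j=0}^p\one_{G_p+j}\in X$. After deleting finitely many elements from each $G_p$ we may assume that $\rho_p(v_p)<2^{-p}$, so that $\sum_pv_p$ converges. Let
\[
A=\bigcup_{p\ge0}\big(G_p+(D\cap[0,p])\big).
\]
This set is nonempty, and $\one_A\in X$ because $\one_A\le\sum_pv_p$. Since $D\cap[0,p]\subseteq\{N_0,\dots,N_p\}$, \eqref{closed} gives $A\subseteq D$.

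Given $k$, choose $q\ge\max\{k,m_k\}$ with $C_k\varepsilon_q<2^{-k}$, and put $E_k=G_q$ and $L_k=N_q$. Let $m\in G_q$. Then $m+(A\cap[0,k])\subseteq m+(D\cap[0,q])\subseteq A$, which is (a).

For (b), note that $T_{L_k}B^m\one_A$ is the sum of $e_{N-m}$ over $N\in A\setminus J_m$, with $N>m$ in the unilateral case. Such an $N$ has the form $n+N_j$ with $n\in G_p$ and $j\le p$, so $N\in J_n$. Hence $n\ne m$, the intervals $J_n$ and $J_m$ are disjoint, and $n>m$ if $N>m$. Thus $e_{N-m}$ occurs both in $r_{q,m}$ and in $t_m$. Let $s=r_{q,m}$ if (4) holds, and $s=t_m$ otherwise. By \eqref{mono} and \eqref{equiv},
\[
\rho_k(T_{L_k}B^m\one_A)\le\rho_k(s)\le C_k\|s\|_q<2^{-k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{p:adm}, \ref{p:random} and \ref{p:lin} give $(1)\Rightarrow(5)\Rightarrow(3)$, and $(3)\Rightarrow(2)\Rightarrow(1)$ is trivial. By Propositions \ref{p:adm} and \ref{p:to4}, (1) implies (4) and (4$'$). By Propositions \ref{p:from4} and \ref{p:random}, each of these implies (5).
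\end{proof}

\section{Final remarks}\label{s:final}

The proof adds one more condition to Theorem \ref{main}: $B$ is frequently recurrent if and only if there is an admissible set. Unlike (4), this condition involves no recursively defined sequence.

Lemma \ref{l:random} holds, with the same proof, for upper density. Elsewhere we only used that the sets of positive lower density are infinite, and that their class is stable under supersets, translations and finite changes. So Theorem \ref{main} remains true if lower density is replaced by upper density throughout.

Our argument does not decide whether every frequently recurrent backward shift is frequently hypercyclic, a question raised in \cite{BGLP} and discussed in \cite[Section 4]{CM}. The domination $|y|\le|x|$ requires the coefficients $\xi_n$ to be bounded and confined to $A$. A frequently hypercyclic vector for $B$ has unbounded coordinates, so it cannot arise in this way.

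\end{document}
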